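\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Ent}{\mathrm{Ent}_\pi^\phi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A short proof of discrete Beckner inequalities]{A short proof of discrete
Beckner inequalities via the Bakry-Emery approach for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the criterion of J\"ungel and Yue for
convex entropy decay of finite Markov chains, and of their theorems for
birth-death processes, zero-range processes, Bernoulli-Laplace models, and random
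transpositions. The main tool is the tangent inequality for one convex function
of two variables. No Bochner identity, concave mean, or coupling rates are needed.
The two particle systems are reduced to a single elementary estimate by
removing one particle. All four models are treated for general convex entropies,
with constants at least as large as the original ones.
\end{abstract}

\maketitle


\section{Introduction}\label{sec.intro}

Beckner inequalities \cite{Bec89} and, more generally, convex Sobolev inequalities
measure how fast a Markov process approaches equilibrium. For Markov chains,
Beckner inequalities were studied by Bobkov and Tetali \cite{BoTe06}.
J\"ungel and Yue \cite{JuYu17} derived them by the method of Bakry and Emery
\cite{BaEm85}, building on the discrete Bochner identities of
\cite{BCDP06,CDP09,FaMa16}. The aim of this paper is a simpler proof of their
results.

We first fix the notation. Let $\L$ generate an irreducible Markov chain on a finite
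set $S$, reversible with respect to the probability measure $\pi$, and let
${\mathcal E}(f,g)=-\pi[f\L g]$. Throughout the paper,
\begin{equation}\label{1.phi}
  \phi\in C^2(0,\infty),\quad \phi(1)=0,\quad \phi''>0,\quad
  1/\phi''\mbox{ is concave}.
\end{equation}
The main examples are $\phi_1(s)=s\log s-s+1$ and
$\phi_\alpha(s)=(s^\alpha-s)/(\alpha-1)-s+1$ for $1<\alpha\le 2$. For a positive
probability density $\rho$, we set $\rho_t=e^{t\L}\rho$ and
$$
  \Ent(\rho)=\pi[\phi(\rho)],\quad I(\rho)={\mathcal E}(\phi'(\rho),\rho),\quad
  D(\rho)=\pi\big[\L\phi'(\rho)\L\rho+\phi''(\rho)(\L\rho)^2\big].
$$
Since $\L$ is self-adjoint,
\begin{equation}\label{1.der}
  \frac{d}{dt}\Ent(\rho_t)=-I(\rho_t),\quad \frac{d}{dt}I(\rho_t)=-D(\rho_t).
\end{equation}
The estimates to be proved are the decay of the Dirichlet form, the convex Sobolev
inequality, and the decay of the entropy:
\begin{equation}\label{1.goal}
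  I(\rho_t)\le e^{-\lambda t}I(\rho),\quad \lambda\Ent(\rho)\le I(\rho),\quad
  \Ent(\rho_t)\le e^{-\lambda t}\Ent(\rho)
\end{equation}
for all positive probability densities $\rho$ and all $t\ge 0$.
For $\phi=\phi_\alpha$, the second one is the {\em Beckner inequality}, since then
$I(\rho)=\frac{\alpha}{\alpha-1}{\mathcal E}(\rho^{\alpha-1},\rho)$.

The main result of \cite{JuYu17} is a criterion for \eqref{1.goal}
(Proposition 2 and Corollary 4 there), together with its application to four models
(Theorems 5, 7, 9, and 11). Besides \eqref{1.phi}, it requires that the mean
\begin{equation}\label{1.theta}
  \theta(s,t)=\frac{s-t}{\phi'(s)-\phi'(t)},\quad \theta(s,s)=\frac{1}{\phi''(s)},
\end{equation}
be concave, and three of the models are treated only for $\phi=\phi_\alpha$.
We prove all of these statements under \eqref{1.phi} alone.
Instead of $\theta$, we use
$$
  \Psi(s,t)=(s-t)(\phi'(s)-\phi'(t)),\quad s,t>0.
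$$
This function is convex, and $I(\rho)$ is a weighted sum of its values over the edges of the
chain. We split the time derivative of $\rho$ at the two ends of an edge into a
common Markov part and an explicit remainder. The common part can be discarded by
convexity, so only the remainder has to be estimated.

The use of $\Psi$ is not new. Its convexity can be found in \cite[Theorem 4.4]{Cha06}.
Chafa\"{\i} and Joulin \cite{ChJo13} combined it with a commutation relation for
birth-death processes, and they observed that the argument of \cite{CDP09} for these
processes seems to reduce to commutation and convexity.
The closest work, and the simplest approach known to us, is that of
Conforti \cite{Con22}; also see \cite{Ped23}. He combines the convexity of $\Psi$
with coupling rates and treats, among other examples, zero-range processes and the
homogeneous Bernoulli-Laplace model. Lemma \ref{lem.K} below is the mechanism behind
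\cite{ChJo13,Con22}, and our splittings can be read as couplings.
The splitting for zero-range processes is the well-known description of an
additional tagged particle, used for instance in \cite{HeSa19}.

Our contribution consists of two simplifications. First, the criterion of
\cite{JuYu17} follows from one application of Lemma \ref{lem.K}. Second, once the edges of
a particle system are labeled by the configuration with one particle removed, the
remainder is a relaxation towards an arithmetic mean. Inhomogeneous rates then cost only one
more tangent inequality, taken at this mean (Lemma \ref{lem.mean}). This step replaces
the repeated symmetrizations by reversibility in the zero-range proofs of
\cite{Con22,JuYu17}. It also settles the inhomogeneous Bernoulli-Laplace model, for which
\cite{JuYu17} relies in addition on several estimates from \cite{FaMa16}.

The paper is organized as follows. The criterion is proved in Section \ref{sec.meth}
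and the four models are treated in Section \ref{sec.ex}.
The Appendix contains the elementary properties of $\Psi$.
No result from the literature is used in the proofs. We do not revisit the
finite-volume scheme to which the birth-death theorem is applied in
\cite[Section 4]{JuYu17}.


\section{The convexity method}\label{sec.meth}

The partial derivatives of $\Psi$ are
\begin{equation}\label{2.Psi1}
  \Psi_1(s,t)=\phi'(s)-\phi'(t)+(s-t)\phi''(s),\quad \Psi_2(s,t)=\Psi_1(t,s).
\end{equation}
As $\Psi$ is convex (Lemma \ref{lem.Psi} (i)), it satisfies the tangent inequality
\begin{equation}\label{2.tan}
  (s-s')\Psi_1(s,t)+(t-t')\Psi_2(s,t)\ge\Psi(s,t)-\Psi(s',t'),\quad s,t,s',t'>0.
\end{equation}

\begin{lemma}\label{lem.K}
Let $Kh(i)=\sum_j k(i,j)(h(j)-h(i))$, $k\ge 0$, be a Markov generator on a finite set, and
let $w$ be an invariant measure, i.e., $w\ge 0$ and $w[Kh]=0$ for all $h$.
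Then, for all positive functions $f$ and $g$,
\begin{equation}\label{2.K}
  w\big[\Psi_1(f,g)Kf+\Psi_2(f,g)Kg\big]\le 0.
\end{equation}
In particular, if $f$ and $g$ depend on time, with $\pa_tf=Kf-p$ and $\pa_tg=Kg-q$, then
\begin{equation}\label{2.rem}
  -\frac{d}{dt}w[\Psi(f,g)]\ge w\big[p\Psi_1(f,g)+q\Psi_2(f,g)\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.tan}, $\Psi_1(f,g)Kf+\Psi_2(f,g)Kg\le K(\Psi(f,g))$ pointwise, and the
right-hand side has zero integral. The chain rule gives \eqref{2.rem}.
\end{proof}

To state the criterion, let $G$ be a finite set of moves $\gamma:S\to S$ and write
$$
  \L f(\eta)=\sum_{\gamma\in G}c(\eta,\gamma)\na_\gamma f(\eta),\quad
  \na_\gamma f(\eta)=f(\gamma\eta)-f(\eta),
$$
with rates $c\ge 0$. Each move $\gamma$ comes with an inverse move $\gamma^{-1}\in G$.
Reversibility gives
\begin{equation}\label{2.I}
  I(\rho)=\frac12\pi\bigg[\sum_{\gamma\in G}c(\eta,\gamma)
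  \Psi(\rho(\eta),\rho(\gamma\eta))\bigg].
\end{equation}

\begin{assumption}\label{ass}
The function $R:S\times G\times G\to[0,\infty)$ satisfies: \\
{\rm (i)} $R(\eta,\gamma,\delta)=R(\eta,\delta,\gamma)$; \\
{\rm (ii)} $\pi[\sum_{\gamma,\delta}R(\eta,\gamma,\delta)\psi(\eta,\gamma,\delta)]
=\pi[\sum_{\gamma,\delta}R(\eta,\gamma,\delta)\psi(\gamma\eta,\gamma^{-1},\delta)]$
for all functions $\psi$; \\
{\rm (iii)} $\gamma\delta\eta=\delta\gamma\eta$ and $\gamma^{-1}\gamma\eta=\eta$
whenever $R(\eta,\gamma,\delta)>0$.
\end{assumption}

This is Assumption 1 of \cite{JuYu17}. We have written out two conventions that are
used tacitly in the proof there: $R$ is nonnegative, as in \cite{CDP09}, and
$\gamma^{-1}$ undoes $\gamma$ on the support of $R$.

\begin{proposition}\label{prop}
Let $R$ satisfy Assumption \ref{ass} and set
$\Gamma(\eta,\gamma,\delta)=c(\eta,\gamma)c(\eta,\delta)-R(\eta,\gamma,\delta)$.
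Then, for every positive probability density $\rho$,
\begin{equation}\label{2.prop}
  D(\rho)\ge\pi\bigg[\sum_{\gamma,\delta\in G}\Gamma(\eta,\gamma,\delta)
  \Big(\na_\gamma\phi'(\rho(\eta))+\phi''(\rho(\eta))\na_\gamma\rho(\eta)\Big)
  \na_\delta\rho(\eta)\bigg].
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi(\eta,\gamma,\delta)=\Psi_1(\rho(\eta),\rho(\gamma\eta))\na_\delta\rho(\eta)$.
By \eqref{2.Psi1}, the factor multiplying $\Gamma$ in \eqref{2.prop} is $-\psi$, and
$D(\rho)=-\pi[\sum_{\gamma,\delta}c(\eta,\gamma)c(\eta,\delta)\psi]$.
So the claim is that $\pi[\sum_{\gamma,\delta}R\psi]\le 0$.

Fix $\gamma$ and let $Kh(\eta)=\sum_\delta R(\eta,\gamma,\delta)\na_\delta h(\eta)$.
Condition (ii), applied to the function
$(\eta,\delta,\gamma')\mapsto h(\eta)\mathbf{1}_{\{\gamma'=\gamma\}}$,
and condition (i) show that $\pi[Kh]=0$. We use \eqref{2.K} with $f=\rho$ and
$g=\rho\circ\gamma$, and we sum over $\gamma$. By (iii), the result reads
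$$
  \pi\bigg[\sum_{\gamma,\delta\in G}R(\eta,\gamma,\delta)
  \big(\psi(\eta,\gamma,\delta)+\psi(\gamma\eta,\gamma^{-1},\delta)\big)\bigg]\le 0.
$$
By (ii), the left-hand side equals $2\pi[\sum_{\gamma,\delta}R\psi]$.
\end{proof}

\begin{corollary}\label{coro}
Let $\lambda\in\R$. If $D(\rho)\ge\lambda I(\rho)$ for all positive probability densities
$\rho$, then \eqref{1.goal} holds. In particular, \eqref{1.goal} holds if the right-hand
side of \eqref{2.prop} is at least $\lambda I(\rho)$ for all such $\rho$.
\end{corollary}

\begin{proof}
The first estimate in \eqref{1.goal} follows from \eqref{1.der} and Gronwall's lemma.
The other two are trivial for $\lambda\le 0$. For $\lambda>0$, we use $\rho_t\to 1$ to obtain
$\Ent(\rho)=\int_0^\infty I(\rho_t)dt\le I(\rho)/\lambda$.
This inequality, applied to $\rho_t$, and Gronwall's lemma give the third estimate.
\end{proof}


\section{Examples}\label{sec.ex}

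In each example, we verify $D\ge\lambda I$ directly from \eqref{2.rem}, with
$\pa_t\rho=\L\rho$, so no function $R$ has to be constructed. We set
$$
  \kappa=\alpha\quad\mbox{if }\phi=\phi_\alpha,\qquad \kappa=1\quad\mbox{otherwise}.
$$

\subsection{Birth-death processes}\label{sec.bdp}

As in \cite{JuYu17}, we consider a finite state space, $S=\{0,\ldots,M\}$. The generator is
$$
  \L h(n)=a(n)\na_+h(n)+b(n)\na_-h(n),\quad \na_\pm h(n)=h(n\pm 1)-h(n),
$$
where $a(M)=b(0)=0$, the other rates are positive, and $\pi(n)a(n)=\pi(n+1)b(n+1)$.

\begin{theorem}\label{thm.bdp}
Let $A(n)=a(n)-a(n+1)\ge 0$ and $B(n)=b(n+1)-b(n)\ge 0$ satisfy
$$
  A(n)+B(n)+\Theta(A(n),B(n))\ge\lambda\quad\mbox{for }0\le n<M,
$$
where $\Theta(A,B)=\inf_{s,t>0}\theta(s,t)(A\phi''(s)+B\phi''(t))$.
Then \eqref{1.goal} holds.
\end{theorem}

\begin{remark}\rm
This is \cite[Theorem 5]{JuYu17}, without the concavity of $\theta$.
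The proof is that of Chafa\"{\i} and Joulin \cite{ChJo13}, who obtained the constant
$\min(A+B)$, except that we keep the remainder exactly.
Lemma \ref{lem.Psi} (ii) with $r=t$ gives $\theta(s,t)\phi''(s)\ge\kappa-1$, so
$\lambda=\kappa\min(A+B)$ is always allowed.
\qed
\end{remark}

\begin{proof}
For $0\le n<M$, let $f(n)=\rho(n)$, $g(n)=\rho(n+1)$, and $w(n)=\pi(n)a(n)$.
Then $I(\rho)=w[\Psi(f,g)]$. The generator
$$
  Kh(n)=a(n+1)\na_+h(n)+b(n)\na_-h(n)
$$
on $\{0,\ldots,M-1\}$ is reversible for $w$, since $w(n)a(n+1)=w(n+1)b(n+1)$. Moreover,
$$
  \pa_tf=Kf-A(f-g),\quad \pa_tg=Kg-B(g-f).
$$
We infer from \eqref{2.rem}, \eqref{2.Psi1}, and $(s-t)^2=\theta(s,t)\Psi(s,t)$ that
$$
  D(\rho)\ge w\Big[\Big(A+B+\theta(f,g)\big(A\phi''(f)+B\phi''(g)\big)\Big)\Psi(f,g)\Big]
  \ge\lambda I(\rho).
$$
Corollary \ref{coro} applies.
\end{proof}

\subsection{Zero-range processes}\label{sec.zrp}

Let $S=S_N$ be the set of $\eta\in\N^L$ with $\sum_x\eta_x=N\ge 1$, and let $e_x$
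be the $x$th unit vector. Given rates $c_x:\N\to[0,\infty)$ with $c_x(0)=0$ and
$c_x(n)>0$ for $n>0$, the generator is
$$
  \L h(\eta)=\frac1L\sum_{x,y=1}^Lc_x(\eta_x)\big(h(\eta-e_x+e_y)-h(\eta)\big).
$$
The weight $w(\eta)=Z^{-1}\prod_x\prod_{k=1}^{\eta_x}c_x(k)^{-1}$ on $\N^L$ satisfies
\begin{equation}\label{32.w}
  w(\xi+e_x)c_x(\xi_x+1)=w(\xi),
\end{equation}
so it is reversible for every number of particles. We choose $Z$ such that $w=\pi$ on $S_N$.

\begin{theorem}\label{thm.zrp}
Let $c>0$ and $\delta\ge 0$, and assume that $c\le c_x(n+1)-c_x(n)\le c+\delta$ for all
$x$ and $n$. Then \eqref{1.goal} holds with $\lambda=\kappa c-\delta$.
\end{theorem}

\begin{remark}\rm
The theorem contains \cite[Theorem 7]{JuYu17}, where $\phi=\phi_\alpha$ and the constant is
$\alpha c-(3+2^{\alpha-2}-\alpha)\delta\le\alpha c-\delta$.
The value $\kappa c-\delta$ is due to \cite{CDP09} for $\phi_1$ and to \cite{Con22} in
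general; Remark \ref{rem.sharp} improves it for $\alpha>1$.
For $\phi_1$, the entropy decays with rate $c$ regardless of $\delta$ \cite{CMS24}, but
the first estimate in \eqref{1.goal} may fail for large $\delta$ \cite[Section 4.2]{CDP09}.
\qed
\end{remark}

\begin{proof}
For $\xi\in S_{N-1}$, let $u_x(\xi)=\rho(\xi+e_x)$ and $\bar u=L^{-1}\sum_xu_x$.
By \eqref{2.I} and \eqref{32.w},
$$
  I(\rho)=\frac{1}{2L}\sum_{\xi\in S_{N-1}}w(\xi)\sum_{x,y}\Psi(u_x,u_y).
$$
Let $K$ be the generator of the same process with $N-1$ particles. The jump rates
at $\xi+e_x$ differ from those at $\xi$ only at site $x$, where the total rate is larger by
$d_x(\xi)=c_x(\xi_x+1)-c_x(\xi_x)\in[c,c+\delta]$. Hence,
$$
  \pa_tu_x=Ku_x-d_x(u_x-\bar u).
$$
We apply \eqref{2.rem} to each pair $(u_x,u_y)$ and use the symmetry of $\Psi$, and
then we apply Lemma \ref{lem.mean} for each $\xi$:
$$
  D(\rho)\ge\frac1L\sum_{\xi\in S_{N-1}}w(\xi)\sum_{x,y}d_x(u_x-\bar u)\Psi_1(u_x,u_y)
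  \ge(\kappa c-\delta)I(\rho).
$$
Corollary \ref{coro} applies.
\end{proof}

\subsection{Bernoulli-Laplace models}\label{sec.blm}

Now $S$ consists of the subsets of $\{1,\ldots,L\}$ with $N$ elements, $1\le N<L$.
We write $\eta+y$ and $\eta-x$ for adding and removing a site. Given intensities
$\lambda_x>0$, the generator is
$$
  \L h(\eta)=\frac1L\sum_{x\in\eta,\ y\notin\eta}\lambda_x\big(h(\eta-x+y)-h(\eta)\big).
$$
The weight $w(\eta)=Z^{-1}\prod_{x\in\eta}\lambda_x^{-1}$ satisfies
$w(\xi+x)\lambda_x=w(\xi)$ for $x\notin\xi$, so it is reversible for every number of
particles and every set of sites. We choose $Z$ such that $w=\pi$ on $S$.

\begin{theorem}\label{thm.blm}
Let $c>0$ and $\delta\ge 0$, and assume that $c\le\lambda_x\le c+\delta$ for all $x$.
Then \eqref{1.goal} holds with $\lambda=\kappa c-\delta$.
\end{theorem}

\begin{remark}\rm
The theorem contains \cite[Theorem 9]{JuYu17}, where $\phi=\phi_\alpha$ and the constant is
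$\alpha c-(\frac52+2^{\alpha-3}-\alpha)\delta$. Indeed, the factor in front of $\delta$
decreases on $[1,2]$ and equals one at $\alpha=2$. For $\phi_1$, we recover the
constant $c-\delta$ of \cite{CDP09}. For $\alpha>1$ and $\delta>0$, the constant seems
to be new.
\qed
\end{remark}

\begin{proof}
A set $\xi$ with $N-1$ elements leaves $m=L-N+1$ sites empty. Let $u_x(\xi)=\rho(\xi+x)$
for $x\notin\xi$ and $\bar u=m^{-1}\sum_{x\notin\xi}u_x$. As before,
$$
  I(\rho)=\frac{1}{2L}\sum_{|\xi|=N-1}w(\xi)\sum_{x,y\notin\xi}\Psi(u_x,u_y).
$$
Fix $x\neq y$, and let $K$ be the generator of $N-1$ particles on the sites other
than $x$ and $y$, with the same jump rates $\lambda_z/L$. There are three kinds of jumps
from $\xi+x$: those that involve neither $x$ nor $y$, those of the particle at $x$, and
those of a particle $z\in\xi$ to $y$. Accordingly,
\begin{equation}\label{33.split}
  \pa_tu_x=Ku_x-\frac mL\lambda_x(u_x-\bar u)-\frac1L\sum_{z\in\xi}\lambda_z(u_x-r_z),
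  \quad r_z=\rho(\xi+x+y-z).
\end{equation}
The same formula holds for $u_y$, with the same $K$ and the same $r_z$.
We apply \eqref{2.rem} and sum over $x\neq y$. Terms with $x=y$ may be added, since
$\Psi$, $\Psi_1$, and $\Psi_2$ vanish on the diagonal.
As in the previous proof, Lemma \ref{lem.mean} shows that the second term in
\eqref{33.split} contributes at least $(m/L)(\kappa c-\delta)I(\rho)$ to $D(\rho)$.
For the third term, Lemma \ref{lem.Psi} (ii) gives
$$
  \sum_{z\in\xi}\lambda_z\big((u_x-r_z)\Psi_1(u_x,u_y)+(u_y-r_z)\Psi_2(u_x,u_y)\big)
  \ge(N-1)\kappa c\,\Psi(u_x,u_y).
$$
Since $m+N-1=L$ and $m\le L$, we obtain
$$
  D(\rho)\ge\Big(\frac mL(\kappa c-\delta)+\frac{N-1}{L}\kappa c\Big)I(\rho)
  \ge(\kappa c-\delta)I(\rho).
$$
Corollary \ref{coro} applies.
\end{proof}

The finer constant of \cite[Remark 10]{JuYu17} for $\delta=0$ also follows from
\eqref{33.split}. In this case, the remainder for $u_x$ is $c/L$ times the sum of
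$u_x-u_y$ and of $L-2$ terms $u_x-r$, and the same values $r$ occur for $u_y$.
Lemma \ref{lem.Psi} (ii) and (iii) then give $\lambda=(\kappa(L-2)+4)c/L$.

\subsection{Random transposition model}\label{sec.rtm}

Let $S$ be the group of permutations of $\{1,\ldots,n\}$, $\pi$ the uniform measure, and
$T$ the set of transpositions. The generator is
$$
  \L h(\sigma)=\omega\sum_{\tau\in T}\big(h(\tau\sigma)-h(\sigma)\big),\quad
  \omega=\frac{2}{n(n-1)}.
$$

\begin{theorem}\label{thm.rtm}
For $n\ge 2$, the estimates \eqref{1.goal} hold with $\lambda=8/(n(n-1))$.
\end{theorem}

\begin{remark}\rm
For $\phi=\phi_\alpha$, this is \cite[Theorem 11]{JuYu17}. The Beckner inequality alone
is known with a constant of order $1/n$ \cite{BoTe06}.
\qed
\end{remark}

\begin{proof}
Let $f=\rho$ and $g_\tau(\sigma)=\rho(\tau\sigma)$, so that
$I(\rho)=\frac\omega2\sum_{\tau\in T}\pi[\Psi(f,g_\tau)]$. Fix $\tau$. The generator
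$K=\omega\sum_{\tau'\neq\tau}\na_{\tau'}$ leaves $\pi$ invariant. Since
$\tau'\mapsto\tau\tau'\tau$ permutes $T\setminus\{\tau\}$, we have
$Kg_\tau(\sigma)=(K\rho)(\tau\sigma)$. Thus,
$$
  \pa_tf=Kf-\omega(f-g_\tau),\quad \pa_tg_\tau=Kg_\tau-\omega(g_\tau-f).
$$
By \eqref{2.rem} and Lemma \ref{lem.Psi} (iii), $D(\rho)\ge 4\omega I(\rho)$, and
Corollary \ref{coro} applies.
\end{proof}


\begin{appendix}
\section{Properties of the function $\Psi$}\label{sec.app}

The first lemma is essentially known. Part (i) is in \cite{Cha06}. Part (ii) for
$\phi_\alpha$ and part (iii) for $\phi_1$ are in \cite[Lemma 2.1]{Con22}.

\begin{lemma}\label{lem.Psi}
Let \eqref{1.phi} hold and let $r$, $s$, $t>0$. Then: \\
{\rm (i)} $\Psi$ is convex on $(0,\infty)^2$; \\
{\rm (ii)} $(s-r)\Psi_1(s,t)+(t-r)\Psi_2(s,t)\ge\kappa\Psi(s,t)$; \\
{\rm (iii)} $(s-t)\Psi_1(s,t)+(t-s)\Psi_2(s,t)\ge 4\Psi(s,t)$.
\end{lemma}

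\begin{proof}
The function $(x,y)\mapsto y^2\phi''(x)=\sup_{a\in\R}(2ay-a^2/\phi''(x))$ is a supremum
of convex functions, hence convex. Therefore, (i) follows from
\begin{equation}\label{a.int}
  \Psi(s,t)=\int_0^1(s-t)^2\phi''(zs+(1-z)t)dz.
\end{equation}
For $\kappa=1$, (ii) is \eqref{2.tan} with $s'=t'=r$. For $\phi=\phi_\alpha$, the function
$\Psi$ is homogeneous of degree $\alpha$, so $s\Psi_1+t\Psi_2=\alpha\Psi$, while
$\Psi_1+\Psi_2=(s-t)(\phi''(s)-\phi''(t))\le 0$. This gives (ii) with $\kappa=\alpha$.
The left-hand side of (iii) equals $2\Psi+(s-t)^2(\phi''(s)+\phi''(t))$.
The second summand is at least $2\Psi$ by \eqref{a.int}, because $\phi''$ is convex
(take $y=1$ above).
\end{proof}

The next lemma contains all that is needed for inhomogeneous rates.

\begin{lemma}\label{lem.mean}
Let $u_1,\ldots,u_m>0$ have the arithmetic mean $\bar u$, and let
$d_1,\ldots,d_m\in[c,c+\delta]$ with $c$, $\delta\ge 0$. Then
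$$
  \sum_{x,y}d_x(u_x-\bar u)\Psi_1(u_x,u_y)\ge(\kappa c-\delta)J,\quad\mbox{where }
  J=\frac12\sum_{x,y}\Psi(u_x,u_y).
$$
\end{lemma}

\begin{proof}
Let $F_x=\sum_y(u_x-\bar u)\Psi_1(u_x,u_y)$. By the symmetry of $\Psi$ and
Lemma \ref{lem.Psi} (ii) with $r=\bar u$, we have $\sum_xF_x\ge\kappa J$.
Next, \eqref{2.tan} with $(s',t')=(\bar u,u_y)$ and $\Psi\ge 0$ give
$$
  F_x\ge-\sum_y\Psi(\bar u,u_y)=-\sum_y(u_y-\bar u)\phi'(u_y)=-\frac Jm,
$$
where we used $J=\sum_{x,y}(u_y-u_x)\phi'(u_y)$. Consequently,
$$
  \sum_xd_xF_x=c\sum_xF_x+\sum_x(d_x-c)F_x\ge\kappa cJ-\delta J,
$$
which is the claim.
\end{proof}

\begin{remark}\label{rem.sharp}\rm
The following refinement is not needed above. For $\phi=\phi_\alpha$, $1<\alpha\le 2$,
we even have $F_x\ge-(2-\alpha)J/m$, so Theorems \ref{thm.zrp} and \ref{thm.blm} hold with
$\lambda=\alpha c-(2-\alpha)\delta$. To see this, we may assume by homogeneity that
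$\bar u=1$. The function $\phi'(s)=\alpha(s^{\alpha-1}-1)/(\alpha-1)$ is concave and vanishes
at one, so $P=\sum_y\phi'(u_y)\le 0$. By \eqref{2.Psi1},
$$
  F_x=m(u_x-1)\Psi_1(u_x,1)+(1-u_x)P\ge P.
$$
The weighted inequality of arithmetic and geometric means gives
$(\alpha-1)s^{\alpha-1}+(2-\alpha)s^\alpha\ge s$, which is equivalent to
$\phi'(s)+(2-\alpha)(s-1)\phi'(s)\ge\alpha(s-1)$. Summing over $s=u_1,\ldots,u_m$ yields
$P+(2-\alpha)J/m\ge 0$.
\qed
\end{remark}

\end{appendix}


\end{document}
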